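\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\title{The optimal constant in the rate of convergence of the mean score in random sequence comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two independent words of $n$ i.i.d.\ letters are compared using a general scoring function and gap price. The mean score per letter $l_n$ tends to a limit $l$, and Lember, Matzinger and Torres showed that $l-l_n=O(\sqrt{\ln n/n})$. We prove that $\sqrt n\,(l-l_n)$ converges for every scoring scheme and every letter distribution, and we compute the limit. It vanishes outside one explicit family of schemes. It never exceeds $A/(2\sqrt\pi)$, where $A$ is the largest effect of one letter on the score, and this constant is attained.
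\end{abstract}
\paragraph{AMS.} 60K35, 41A25, 60C05

\section{Introduction}
Let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ be independent letters with a common law on a finite alphabet $\A$. Letters of probability zero are discarded. A \emph{scoring scheme} consists of a symmetric function $S:\A^2\to\mathbb R^+$ and a gap price $\delta\in\mathbb R$. Put
\[
A=\max_{a,b,c}|S(a,b)-S(a,c)|,\qquad
L_n=\max\Big\{\sum_{t=1}^kS(X_{i_t},Y_{j_t})+\delta(n-k)\Big\},
\]
where the second maximum runs over all $k$ and all increasing sequences $(i_t)$, $(j_t)$ in $\{1,\dots,n\}$. The choice $S(a,b)=1_{a=b}$, $\delta=0$ gives the length of the longest common subsequence (LCS). By superadditivity, $l_n=EL_n/n$ tends to $l=\sup_nl_n$. Simulations estimate $l_n$, so the size of $l-l_n$ decides how much they say about $l$.

For the LCS, Alexander \cite{Al} proved that
\begin{equation}\label{old}
l-l_n\le C\sqrt{\ln n/n};
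\end{equation}
see also Rhee \cite{Rh}. Lember, Matzinger and Torres \cite{LMT} extended (\ref{old}) to all scoring schemes, with a smaller explicit constant. Bounds of the same order are known for dependent letters \cite{HK,Kh}. In rotationally invariant first-passage percolation the square-root barrier has recently been broken \cite{BSS,AB}. Those proofs use the independence of distant regions. This is not available here, since each letter acts on a whole row or column of the alignment grid.

To state our result, put
\[
\sigma(a,b)=(S(a,b)-\delta)^+,\qquad f(a)=\tfrac12\sigma(a,a),\qquad \B=\{a:f(a)>0\}.
\]
We call the scheme \emph{rigid} if $\emptyset\ne\B\ne\A$, if $\sigma(a,b)=f(a)+f(b)$ whenever $a,b$ are both in $\B$ or both outside $\B$, and if
\[
\varrho:=\min_{a\in\B,\ b\notin\B}\big(f(a)-\sigma(a,b)\big)>0 .
\]

\begin{theorem}\label{thm}
For every scoring scheme and every letter distribution, with $q=P(X_1\in\B)$,
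\[
c_*:=\lim_{n\to\infty}\sqrt n\,(l-l_n)=
\begin{cases}2\varrho\sqrt{q(1-q)/\pi}&\text{if the scheme is rigid,}\\0&\text{otherwise.}\end{cases}
\]
In all cases $c_*\le A/(2\sqrt\pi)$, and this constant cannot be lowered.
\end{theorem}

We add four comments.
\begin{enumerate}
\item The theorem gives the optimal order and the optimal asymptotic constant for the class of schemes in \cite{LMT}. Equality holds for fair letters in $\{0,1\}$ with $S(a,b)=ab$ and $\delta=0$.
\item Rigidity is exceptional and does not depend on the letter probabilities. No scheme with $S(a,a)>\delta$ for all $a$ is rigid. In particular $l-l_n=o(n^{-1/2})$ for the LCS.
\item The proof studies the limiting score as a function of the two lengths. If it has no corner on the diagonal, then $c_*=0$. If it has one, we transport the corner to constant words, where it determines the scheme. We use the partition count of \cite{Al,LMT}, a chaining of endpoints close to that in \cite{AB}, and averaging over endpoints as in \cite{BKS}. Lemma \ref{var} is in the spirit of Aizenman and Wehr \cite{AW}, and our insertions of random letters play the role of the shears of Bakhtin and Dow \cite{BD}. For lattice models with independent weights, corners have been excluded by other methods; see \cite{JRS}.
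\item We do not prove a bound $O(n^{-1/2-\eps})$ for non-rigid schemes, although KPZ heuristics suggest the order $n^{-2/3}$ in typical cases. The convergence in the theorem comes with no explicit speed, and we do not claim that it is uniform in the scheme or the law.
\end{enumerate}

\section{Confidence bounds for $l$}
Let $\bar L$ be the average of $k$ independent copies of $L_n/n$. McDiarmid's inequality and Theorem \ref{thm} show that, for every $\eta>0$, all large $n$, and all $k\ge1$ and $\eps\in(0,1)$,
\[
P\left(\Big|\bar L+\frac{c_*}{\sqrt n}-l\Big|\le A\sqrt{\frac{\ln(2/\eps)}{kn}}+\frac{\eta}{\sqrt n}\right)\ge1-\eps .
\]
For fixed $k$, the width of the interval in \cite{LMT} is eventually dominated by the bias term. Here it is dominated by the sampling error. Since our threshold for $n$ is not explicit, the bound of \cite{LMT} is still the one to use for a certified interval at a given $n$.

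\section{Proof of the main result}
\subsection{Prices and deficits}
Assume $\sigma\not\equiv0$, since otherwise $l_n=l=\delta$. For words $x,y$, let $M(x,y)$ be the largest sum of $\sigma$ over the matched pairs of an alignment. Then $L_n=\delta n+M(X_{(0,n]},Y_{(0,n]})$. We draw alignments as lattice paths with horizontal, vertical and diagonal steps. Columns correspond to $X$ and rows to $Y$. Optimal paths, and the points where we cut them, are chosen by a fixed rule.

From now on $X$ and $Y$ are indexed by $\mathbb Z$ and may have different letter laws $P$ and $Q$, both of full support. A \emph{fresh} word is an i.i.d.\ word of law $P$, independent of everything else. Let
\[
\gamma(k,j)=\gamma_{P,Q}(k,j)=\lim_{t\to\infty}t^{-1}EM(X_{(0,tk]},Y_{(0,tj]}).
\]
This function is concave and homogeneous. A \emph{price pair} is a pair $(\alpha,\beta)$ such that $\alpha k+\beta j\ge\gamma(k,j)$ on the quadrant, with equality on some ray. Fix one with $\alpha,\beta>0$, and define the \emph{weight} $W$ and the \emph{deficits} $d,G$ by
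\begin{gather*}
W(x,y)=M(x,y)-\alpha|x|-\beta|y|,\qquad d(k,j)=-EW(X_{(0,k]},Y_{(0,j]}),\\
G(k,j)=\alpha k+\beta j-\gamma(k,j),\qquad g(z)=G(z,1).
\end{gather*}
Put $s_0=\beta/2$. The set $\{g\le s_0\}$ is a compact interval in $(0,\infty)$. Constants $C,c>0$ depend only on the scheme, the laws and the prices, unless a subscript says otherwise. Lengths are rounded to integers where necessary. We use three standard facts.
\begin{enumerate}
\item[(a)] $W$ is superadditive under concatenation, and inserting a letter changes it by at most $C$. Hence $0\le G\le d\le G+o(k+j)$, uniformly in the direction.
\item[(b)] (McDiarmid's inequality \cite{BLM}.) If $Z$ is a function of $N$ independent letters and changing one letter changes it by at most $B$, then $Ee^{\lambda(Z-EZ)}\le e^{\lambda^2B^2N/8}$. So the maximum of $m$ such centred variables has mean at most $B\sqrt{N\ln m}$. For $W$ we may take $B=A$.
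\item[(c)] For each word $y$, the function $\bar d(k,y)=-EW(X_{(0,k]},y)$ is convex in $k$, and hence so is $d(k,j)$. Indeed, paths for $X_{(0,k+1]}$ and $X_{(1,k]}$ must meet, and exchanging their tails gives paths for $X_{(0,k]}$ and $X_{(1,k+1]}$. We interpolate $d$ linearly in $k$.
\end{enumerate}

\subsection{Partitions and the square-root bound}
Consider, for some $\kappa\ge1$, the inequality
\begin{equation}\label{ind}
d(k,j)\le2G(k,j)+\kappa\sqrt j\qquad\text{for all }k\ge0 .
\end{equation}

\begin{lemma}\label{conn}
If (\ref{ind}) holds for $j\le h$, and $g\le s\le s_0$ on $[z-\omega,z+\omega]$, then
\[
E\max_{|k-zh|\le\omega h}\big(-W(X_{(0,k]},Y_{(0,h]})\big)\le2sh+C\kappa\sqrt h .
\]
\end{lemma}
\begin{proof}
Write $k=zh+\omega h\sum_{i\ge1}\pm2^{-i}$. Concatenate rectangles with sides $(z\pm\omega)2^{-i}h$ and $2^{-i}h$, for $i\le\log_2h$. The remainder has bounded size. There are $2^i$ possible $i$-th rectangles. By (\ref{ind}) and (b), the largest value of $-W$ among them has mean at most $2s2^{-i}h+C\kappa\sqrt{i2^{-i}h}$. Now sum over $i$.
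\end{proof}

We call this family of rectangles a \emph{connector} of height $h$, and the maximum its \emph{cost}. It joins one point to every point of a segment of a row. By reversal it can also join a segment to one point.

Call $(z,\omega,s)$ \emph{admissible} for $m$ if $\frac12m^{-1/2}\le s\le s_0$, if $g(z)\le s/2$, and if $\omega$ is the largest number such that $g\le s$ on $[z-\omega,z+\omega]$. Then $\omega\ge cs$.

\begin{lemma}\label{part}
There is $\eps_0>0$ with the following property. Let $\eps\le\eps_0$, let $m$ be large, let $\eps m\le h\le2\eps m$, and assume (\ref{ind}) for $j\le h$. Let $(z,\omega,s)$ be admissible and $|N-zKm|\le\omega Km$. Take any random partition of $X_{(0,N]}$ into consecutive pieces of lengths $k_1,\dots,k_K$. Let $W_i$ be the weight of the $i$-th piece against $Y_{((i-1)m,im]}$, and put $d_i=d(k_i+2zh,m+2h)$. Then
\begin{gather}
\sum|k_i-zm|\le\omega m\Big(5K+\frac4{sm}\sum d_i\Big),\label{dev}\\
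E\sum(W_i+d_i)^+\le\frac14E\sum d_i+K\big(4sh+C\kappa\sqrt h+C_\eps\sqrt m\big).\label{ent}
\end{gather}
\end{lemma}
\begin{proof}
Put $t_i=(k_i-zm)/(\omega m)$. We have $g=s$ at one end of $[z-\omega,z+\omega]$, say the right one. By convexity, $d_i\ge G(k_i+2zh,m+2h)\ge smt_i/2$ whenever $t_i\ge2$. Since $|\sum t_i|\le K$, (\ref{dev}) follows.

Group the possible cut points into cells of $\lfloor\omega h\rfloor$ consecutive integers. If both ends of the $i$-th piece lie in one cell, then $W_i+d_i\le Ch$ and $d_i\ge\beta m-Ch$. So $W_i+d_i\le d_i/8$ if $\eps_0$ is small. Otherwise let $W_i^*$ be the largest weight obtained by moving the ends within their cells. Fix the cells and attach a connector on each side. Superadditivity and Lemma \ref{conn} give
\[
EW_i^*\le-d_i+4sh+C\kappa\sqrt h
\]
for every position of the ends in these cells.

Fix a sequence of cells and a subset of the pieces of this second kind. Let $Z$ be the sum of $W_i^*-EW_i^*$ over the subset. A letter enters at most two terms, so $Ee^{Z/\sqrt m}\le e^{CK}$ by (b). Let $j_i$ be the number of cells by which the $i$-th piece advances, minus $\lfloor zm/\lfloor\omega h\rfloor\rfloor$. The products $\prod(1+|j_i|)^{-2}$ add up to at most $C^K$ over all sequences and subsets. Hence
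\[
E\max\Big(Z-2\sqrt m\sum\ln(1+|j_i|)\Big)\le CK\sqrt m .
\]
Finally $2\ln(1+|j_i|)\le C_\eps+|t_i|/64$. With (\ref{dev}) and $sm\ge\sqrt m/2$, this gives (\ref{ent}).
\end{proof}

\begin{proposition}\label{sqrt}
There is $\kappa$ such that (\ref{ind}) holds for all $j$.
\end{proposition}
\begin{proof}
We use induction on $j$. For bounded $j$, use $d-G\le\gamma\le Cj$. Let $j$ be large and $z=k/j$. If $g(z)\ge s_0/4$, then $G(k,j)\ge c(k+j)$, and (a) gives $d\le2G$. Otherwise apply Lemma \ref{part} with $h=\lceil\eps j\rceil$, $m=j-2h$, $s=2g(z)+m^{-1/2}$ and $N=zKm$, to the partition given by an optimal path. By (c), $\sum d_i\ge Kd(k,j)$. Also $-E\sum W_i/K\to mg(z)\le G(k,j)$ as $K\to\infty$. So (\ref{ent}) gives
\[
\tfrac34d(k,j)\le(1+16\eps)G(k,j)+(C\kappa\sqrt\eps+C_\eps)\sqrt j .
\]
Choose $\eps$ small and then $\kappa$ large.
\end{proof}

In particular, if $s\le m^{-1/2}$ and the partition comes from an optimal path, then $E\sum W_i\ge-CK\sqrt m$, and Lemma \ref{part} yields
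\begin{equation}\label{star}
E\sum(W_i^++d_i)\le C_\eps K\sqrt m,\qquad E\sum|k_i-zm|\le CK\omega m .
\end{equation}
We also need to align fresh words with adversarially chosen parts of $Y$.

\begin{lemma}\label{pad}
Let $w\le n$. Consider all families of at most $3n/w$ disjoint factors $y_i$ of $Y_{(-n,2n]}$, and all $k_i\ge0$. The supremum of $\sum_i\big(\bar d(k_i,y_i)-CG(k_i,|y_i|)\big)$ has mean at most $Cn/\sqrt w$.
\end{lemma}
\begin{proof}
For an interval $I$ of length $j$, put $Z_I=\sup_k(\bar d(k,Y_I)-CG(k,j))^+$. By (c), the maximum of $\bar d(\cdot,Y_I)$ on $\{k:G(k,j)\le2^i\sqrt j\}$ is attained at an endpoint. Proposition \ref{sqrt} and (b), applied at these endpoints for all $i\ge0$, give $EZ_I^4\le Cj^2$.

Split each $y_i$ into maximal dyadic intervals of length at most $w$, and split $k_i$ proportionally. By superadditivity, it suffices to bound the sum of $Z_I+C$ over the intervals used. At most $Cn/w$ intervals of each length $j$ are used. With $\lambda_j=(wj)^{1/4}$, bound $Z_I$ by $\lambda_j+Z_I^4/\lambda_j^3$, and sum the second term over all dyadic intervals of length $j$. The mean contribution of length $j$ is at most $C(n/\sqrt w)(j/w)^{1/4}$, which is summable over dyadic $j\le w$.
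\end{proof}

\subsection{The case without a corner}
In this subsection $P=Q$ and $\alpha=\beta=\gamma(1,1)/2$. Thus $g(1)=0$ and $D_n:=d(n,n)=n(l-l_n)$.

\begin{proposition}\label{smooth}
If $g$ is differentiable at $1$, then $D_n=o(\sqrt n)$.
\end{proposition}

Let $\theta(s)$ be the largest $t$ with $g(1+t)\le s$. This function is concave and increasing. By symmetry,
\begin{equation}\label{skew}
G(k,j)=\mu\,g\big(1+|k-j|/\mu\big),\qquad\mu=\min(k,j),
\end{equation}
and the right side decreases in $\mu$ when $|k-j|$ is fixed.

\begin{lemma}\label{fam}
For $\eps\in(0,\frac12)$ there is $C_0=C_0(\eps)\ge1$ such that the following holds for large $m$. Put $s=m^{-1/2}$ and $z=1+\theta(\eps s)$, and let $(z,\omega,s)$ be admissible, so that $\omega\le\theta(s)-\theta(\eps s)$. There is a family $\mathcal I$ of at most $C_0$ intervals, whose ends are within $C_0\omega m$ of $0$ and $zm$, such that
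\[
E\max_{I\in\mathcal I}W(X_I,Y_{(0,m]})\ge-C\eps\sqrt m .
\]
\end{lemma}
\begin{proof}
Put $K=\lceil\eps^{-2}\rceil$ and $m'=m-2\lceil\eta m\rceil$, where $\eta<1/8$ is chosen last. Cut an optimal path for $X_{(0,zKm']}$ and $Y_{(0,Km']}$ at the rows $im'$. Its mean weight is at least $-C\eps K\sqrt m$ by Proposition \ref{sqrt}. By (\ref{star}), the $i$-th cut is within $\chi\omega m$ of $izm'$ for all $i$, except on an event of probability $CK/\chi$. On that event, cut at the columns $izm'$ instead. The difference between the two total weights has $L^2$ norm at most $CK\sqrt m$. So for large $\chi=\chi(\eps)$, the Cauchy--Schwarz inequality and stationarity give
\[
E\max_{|i|,\,|i'-zm'|\le\chi\omega m}W(X_{(i,i']},Y_{(0,m']})\ge-C\eps\sqrt m .
\]
Cover each of the two ranges by $C\chi/\eta$ connectors of height $\lceil\eta m\rceil$. By Lemma \ref{conn} and (b), their largest cost has mean at most $C\sqrt{\eta m\ln(\chi/\eta)}$. This is less than $\eps\sqrt m$ for small $\eta$. After a translation, the outer ends of the connectors define $\mathcal I$.
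\end{proof}

Suppose that Proposition \ref{smooth} fails. Let $m=\lfloor\eps n\rfloor$, and suppose that $d(k,j)\le C\eps\sqrt m$ for some rectangle with $m\le k+j\le Cm$. Joining it to its mirror image gives $D_{k+j}\le2C\eps\sqrt m$, and subadditivity gives $D_n\le C'\sqrt{\eps n}$. Hence, for any given $C$, there are a small $\eps_1>0$ and infinitely many $m$ such that
\begin{equation}\label{contra}
d(k,j)>C\eps_1\sqrt m\qquad\text{whenever }m\le k+j\le Cm .
\end{equation}
Apply Lemma \ref{fam} with $\eps_1$ and such an $m$. If $C_0\omega\le\eps_1^2\theta(s)$, then one connector of height $2\eps_1^2m$, with directions in $[1,1+\theta(s)]$, reaches all left ends in $\mathcal I$, and another reaches all right ends. Their costs have mean at most $C\eps_1\sqrt m$, which contradicts (\ref{contra}).

Hence there is $\zeta\in(0,\frac12]$ such that arbitrarily small levels $s$ are \emph{wide}, meaning that $\theta(s)\ge(1+\zeta)\theta(\zeta s)$. In particular $\theta(0+)=0$. One of two cases holds.
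\begin{enumerate}
\item[(I)] For every $\nu\in\mathbb N$ there are arbitrarily small wide $s$ with no wide level in $(s,\zeta^{-\nu}s]$. For these, $\theta(\zeta^{-\nu}s)\le(1+\zeta)^\nu\theta(s)$.
\item[(II)] Otherwise $\theta(Cs)\ge2\theta(s)$ for small $s$, and so $g(1+2t)\le Cg(1+t)$ for small $t>0$.
\end{enumerate}

Let $\sqrt n\ll\Lambda\ll n$. An \emph{averaged score} is a variable
\[
\bar Z=\Lambda^{-2}\sum_{0\le i,j<\Lambda}W\big(X_{(n_0,n_1+i]},Y_{(n_0',n_1'+j]}\big),
\]
where $n_0,n_0'=o(n)$ and $n_1,n_1'=n+o(n)$.

\begin{lemma}\label{var}
Under the above assumptions, any two averaged scores satisfy $\Var(\bar Z-\bar Z')=o(n)$.
\end{lemma}
\begin{proof}
By the Efron--Stein inequality \cite{BLM} and symmetry, it suffices to bound $E\Var(\bar Z-\bar Z'\mid Y)$. By Jensen's inequality we may fix $j$. Let $Z$ be either of the two weights, with a random right end $N=n_1+i$, where $i$ is uniform and independent of the letters.

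Fix a small $\eps$ and put $C_1=2C_0(\eps)+2$. We shall choose, in this order, a small $\tau$, a large $K$, and a small $\eta\le\eps$. To each $r$ we then assign a large multiple $m$ of $r$, and a much larger multiple $R$ of $w=Km$. Step 1 supplies $r$, and finally $n\to\infty$. Divide the common part of the two $X$-ranges into \emph{cells}, \emph{windows} and \emph{stretches}, of lengths $r$, $w$ and $R$. The remaining $o(n)$ letters contribute $o(n)$ to the variance.

\emph{Step 1: local additivity.} A \emph{label} is a centred function $\phi$ on $\A^r$, with norm given by $\|\phi\|^2=E\phi^2/r$. If $x$ consists of cells, $\phi(x)$ denotes the sum over them. Let $\mathcal N$ be a finite $\eta$-net of $\{\|\phi\|\le A\}$. Write $\Var_B$ for the variance over the letters of $X$ in $B$, with everything else fixed. We claim that for some $r$, bounded independently of $n$, both weights admit random labels $\phi_T\in\mathcal N$, not depending on the letters in the stretch $T$, such that
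\begin{equation}\label{lab}
\sum_T\sum_{\text{cells }c\subset T}E\Var_c\big(Z-\phi_T(X_c)\big)\le C\eta n .
\end{equation}

Let $\mathcal E(r)=\sum_cE\Var_cZ$. In the Hoeffding decomposition, this counts each set of letters once for every cell that it meets. So $\mathcal E$ decreases when cells are merged, and $\mathcal E(1)\le Cn$. Put $r_1=1$, and let $r_{i+1}$ be a multiple of $R(r_i)$ that exceeds $R(r_i)^2/\eta$. For some $i\le C/\eta$, both weights satisfy $\mathcal E(r_i)-\mathcal E(r_{i+1})\le\eta n$. Take $r=r_i$.

In a block of length $r_{i+1}$, with the outside fixed, let $\phi_c(X_c)$ be the first-order projections of $Z$ on the cells. Then $\|\phi_c\|\le A$. A set that meets $k\ge2$ cells of the block is counted $k-1\ge k/2$ times in $\mathcal E(r_i)-\mathcal E(r_{i+1})$. So (\ref{lab}) holds with $\phi_c$ in place of $\phi_T$. Rotating the block by one cell changes $Z$ by at most $Cr$, so $\sum_cr\|\phi_c-\phi_{c+1}\|^2\le Cr^2$ within the block. Replacing each $\phi_c$ by the first label of its stretch therefore costs at most $CR^2$ per block. Rounding to $\mathcal N$ proves the claim.

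Let $\mathcal F_T$ be generated by $Y$ and the letters of $X$ before $T$. Put $\bar\phi_T=E(\phi_T\mid\mathcal F_T)$, and let $\psi_T$ be a nearest point of $\mathcal N$. Reveal the stretches in order. For any deterministic $\phi_0\in\mathcal N$, (\ref{lab}) and the Efron--Stein inequality give
\begin{equation}\label{mart}
E\Var\big(E(Z\mid X,Y)-\phi_0(X)\mid Y\big)\le C\eta n+2R\sum_TE\|\bar\phi_T-\phi_0\|^2+o(n).
\end{equation}
It remains to find one $\phi_0$, common to both weights, such that $E\|\psi_T-\phi_0\|\le C\eps$ on average over $T$.

\emph{Step 2: test pieces.} Put $s'=m^{-1/2}$. Take $\mathcal I$ from Lemma \ref{fam}, with its ends rounded to multiples of $r$. Its intervals have lengths within $C_1\theta(s')m$ of $m$. Given a word $y$ of length $m$, let $\xi$ maximize $W(\cdot,y)$ among the factors of a fresh sequence indexed by $\mathcal I$. Let $\xi'$ be a second such word, from another fresh sequence. For $\psi\in\mathcal N$, let the \emph{piece} $\xi^\psi$ be the one of $\xi,\xi'$ with the larger value of $W(\cdot,y)-\psi(\cdot)$. With $y$ i.i.d., define
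\[
U(\psi,\phi)=E\big(W(\xi^\psi,y)-\phi(\xi^\psi)\big),\quad
V(\psi)=E\big|W(\xi,y)-\psi(\xi)-W(\xi',y)+\psi(\xi')\big| .
\]
Since $\theta(s')\to0$, the variable $\psi(\xi)$ is within $o(\sqrt m)$ in $L^2$ of the sum over the fixed interval $(0,m]$. Therefore $U(\psi,\psi)\ge V(\psi)/2-C\eps\sqrt m$. Also, by the central limit theorem, for large $m$,
\[
V(\psi)+V(\psi')\ge E\big|(\psi-\psi')(\xi)-(\psi-\psi')(\xi')\big|\ge\|\psi-\psi'\|\sqrt m .
\]
Let $\phi_0$ minimize $V$ on $\mathcal N$. The function $U$ is affine and $C\sqrt m$-Lipschitz in $\phi$, so
\begin{equation}\label{Ulow}
EU(\psi_T,\phi_T)=EU(\psi_T,\bar\phi_T)\ge\big(\tfrac14E\|\psi_T-\phi_0\|-C\eps\big)\sqrt m .
\end{equation}
We shall bound the left side by substituting $J=\lfloor\tau K\rfloor$ pieces into one window.

\emph{Step 3: the substitution.} We fix $\tau$, two levels $s_1<s$, and a change of length $e$.

In case (I), take $\tau=\zeta(1+\zeta)^{-\nu}/(30C_1)$, with $\nu$ so large that $\tau\le\eps_0$ and $2\zeta^\nu\le\eps\tau$. Take $s$ as in (I), and let $m$ be the least multiple of $r$ with $s'\le\zeta^{-\nu}s$. Put $s_1=\zeta s$ and $e=0$.

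In case (II), take $\tau=\min(\eps_0,1/(30C_1))$ and $s=\eps\tau s'$. Let $s_1=s/C$ satisfy $\theta(s_1)\le\theta(s)/2$. Let $e$ be $J(E|\xi^\psi|-m)$ at $\psi=\psi_T$, rounded to a multiple of $r$.

In both cases $s\le\eps\tau s'$ and $s_1\ge c_\eps s'$. Moreover $e$ is $\mathcal F_T$-measurable and $|e|\le\theta(s')w$.

Let $B$ be a window of $T$, other than the last one. Averages below are over all such windows. Let $y_B$ be the factor of $Y$ that the optimal path aligns with $B$, and let $W_B$ be the weight of this part of the path. Apply (\ref{star}) with $X$ and $Y$ exchanged, $z=1$ and $h=\lceil\tau w\rceil$. The incomplete windows at the two ends change the sums by $O(w)$ only. So on average
\begin{equation}\label{win}
E\big(W_B^++G(w+2h,|y_B|+2h)\big)\le C_\eps\sqrt w .
\end{equation}
Write $y_B=y_0y_1\cdots y_Jy_*$, where $|y_0|<m$ and $y_1,\dots,y_J$ are blocks of the grid $m\mathbb Z$. We build a word $x'$ of length $w+e$ by concatenating:
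\begin{itemize}
\item a fresh word of length $r\lfloor|y_0|/r\rfloor$;
\item conditionally independent pieces $\xi^{\psi_T}$ for $y_1,\dots,y_J$;
\item a fresh word $x_*$ of the remaining length.
\end{itemize}
Call $B$ \emph{good} if
\[
\big||y_B|-w\big|\le(1+3\tau)w\theta(s_1)\quad\text{and}\quad\big||x_*|-|y_*|\big|\le(1-2\tau)w\theta(s).
\]
For large $K$ and $m$, these conditions ensure that the construction is possible and that $|x_*|,|y_*|\in[(1-2\tau)w,w]$. Then $G(|x_*|,|y_*|)\le sw$ by (\ref{skew}). If $B$ is not good, we instead let $x'=X_B$ in case (I), and let $x'$ be fresh in case (II).

Let $Z^B(x)$ be the weight after $X_B$ is replaced by a word $x$ of length $w+e$. Then
\begin{equation}\label{surg}
Z^B(x')\ge Z-W_B+W(x',y_B).
\end{equation}
If $x$ is fresh, then given $\mathcal F_T$ the modified data have the law of the original data, with $N+e$ in place of $N$. These two laws are within $|e|/\Lambda=o(1)$ in total variation. Let $\phi_T'$ be the label of $T$ computed from the modified data. It is the same for all our windows $B\subset T$, and $E(\phi'_T\mid\mathcal F_T)=\bar\phi_T+o(1)$. By (\ref{lab}), the variance over $x$ of $Z^B(x)-\phi_T'(x)$ has mean at most $C\eta w$ on average.

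Next, $E(Z^B(x)-Z)=o(1)$. Indeed, averaging over $N$ telescopes, and bounds this quantity by
\[
\frac w\Lambda\,E\big|Z_{N=n_1+\Lambda}-Z_{N=n_1}\big|+O\Big(\frac{w^2}{\Lambda}\Big).
\]
The difference here has standard deviation $O(\sqrt n)=o(\Lambda)$. Its mean is $o(\Lambda)$ by (a), (c) and $g'(1)=0$.

On the good event, $x'$ is one of at most $(2C_0)^J$ words, each of which is i.i.d.\ given $X,Y,N$. So, given everything outside $B$, the law of $x'$ has density at most $(2C_0)^J+1$ with respect to that of $x$. For $\eta$ small enough, (\ref{surg}) therefore gives, on average,
\begin{equation}\label{up}
E\big(W(x',y_B)-\phi_T'(x')-W_B\big)\le\sqrt w .
\end{equation}

\emph{Step 4: the gain from the pieces.} Let $\Sigma$ be the sum of $W-\phi'_T$ over the $J$ pieces. We first show that, on average over the windows, restricted to the event $|y_B|\ge w/2$,
\begin{equation}\label{lln}
\begin{aligned}
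&E|\Sigma-JU(\psi_T,\phi_T')|\le C_\eps\sqrt{Km},\\
&\text{the total length of the pieces is within }C_\eps\sqrt K\,m\theta(s')\text{ of its mean, in }L^1 .
\end{aligned}
\end{equation}
For a fixed pair of labels, both quantities are sums of i.i.d.\ terms. Doob's inequality gives these bounds even for the largest deviation over all starting points in a given block of $w$ rows. The conditional expectations given $Y$ of these largest deviations form a bounded, stationary, finitely dependent sequence. Since $\mathcal N$ is finite, the law of large numbers controls their averages over a long run of blocks for all pairs of labels at once. The pair $(\psi_T,\phi_T')$ changes at most $Cn/R$ times along $Y$. So, if $R$ is large, all but a negligible fraction of the runs see a single pair. At most three windows with $|y_B|\ge w/2$ start in a given block. This proves (\ref{lln}).

Below, $o_K$ denotes a quantity that tends to $0$ as $K\to\infty$, uniformly in $r$ and $m$. By (\ref{win}), (\ref{skew}) and Markov's inequality, the first condition for being good fails with average probability $o_K$. In case (I) it implies the second, since
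\[
(1+3\tau)\theta(s_1)+\tau C_1\theta(s')\le(1-\zeta/2)\theta(s)<(1-2\tau)\theta(s).
\]
In case (II) the second condition follows with probability $1-o_K$ from (\ref{lln}) and $\theta(s')\le\theta(s)/(\eps\tau)$.

We now bound the left side of (\ref{up}) from below. Fresh words contribute zero to the mean of $\phi'_T$, and their weights are controlled by Lemma \ref{pad}. A good window has the additional cost $Csw\le C\eps\tau K\sqrt m$. In case (I), the other windows contribute at least $-E|\phi_T(X_B)|\ge-A\sqrt w$. In case (II), the doubling of $g$ gives
\[
G(w+e,|y_B|)\le C\big(G(w+2h,|y_B|+2h)+s'w\big).
\]
By (\ref{win}), the other windows then contribute at least $-o_KK\sqrt m$. The terms $W_B^+$ are of this size too, and $|U|\le C_\eps\sqrt m$. So (\ref{up}) and (\ref{lln}) give, on average,
\[
J\,EU(\psi_T,\phi_T')\le C\eps\tau K\sqrt m+o_KK\sqrt m .
\]
For large $K$, (\ref{Ulow}) now shows that $E\|\psi_T-\phi_0\|\le C\eps$ on average. By (\ref{mart}), $E\Var(\bar Z-\bar Z'\mid Y)\le C\eps n$ for large $n$, and $\eps$ was arbitrary.
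\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Take $m=n$ satisfying (\ref{contra}), and take $\mathcal I$ from Lemma \ref{fam} with $\eps_1$. Put $h=\lceil n^{3/4}\rceil$. Since $g'(1)=0$, we can let $\Lambda/\sqrt n\to\infty$ so slowly that $hg(1+\Lambda/h)=o(\sqrt n)$. For $I\in\mathcal I$, extend $X_I$ by $h+i$ letters and $Y_{(0,n]}$ by $h+j$ letters. Averaging the weight over $0\le i,j<\Lambda$ gives an averaged score $\bar Z_I$.

By Proposition \ref{sqrt} and (b), the appended rectangles have weight $o(\sqrt n)$ in $L^1$. Hence $E\max_I\bar Z_I\ge-C\eps_1\sqrt n$. Since $|\mathcal I|$ is bounded, Lemma \ref{var} gives $E\max_I\bar Z_I=\max_IE\bar Z_I+o(\sqrt n)$. So some rectangle with both sides $n+o(n)$ has $d\le C\eps_1\sqrt n$. This contradicts (\ref{contra}).
\end{proof}

\subsection{Persistence of corners}
We again allow $P\ne Q$. Put
\[
H_{P,Q}(\beta)=\max_{t\ge0}\big(\gamma_{P,Q}(1,t)-\beta t\big),\qquad\beta^*(Q)=E\max_a\sigma(a,Y_1).
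\]
When one word is much longer than the other, every letter of the shorter word finds its best partner. Hence $H_{P,Q}$ is a convex decreasing bijection from $[0,\beta^*(Q)]$ to $[0,\beta^*(P)]$. Its graph consists of price pairs, and its inverse is $H_{Q,P}$. A maximal nondegenerate interval on which it is affine is a \emph{corner interval}. It corresponds to a ray on which $\gamma$ has a corner.

\begin{proposition}\label{pers}
The corner intervals of $H_{P,Q}$ do not depend on $P$.
\end{proposition}
\begin{proof}
Let $[\beta_-,\beta_+]$ be a corner interval of $H_{P,Q}$, belonging to the ray through $(z,1)$. It suffices to show that $H_{P',Q}$ is affine on it for every $P'$. Take the price pair at the midpoint, and write $\beta_\pm=\beta\pm\rho z$. Then $g(z+t)\ge\rho|t|$, and $g(z+t)\sim\rho|t|$ as $t\to0$.

Call $k-zj$ the \emph{offset} of a rectangle with sides $k,j$. Proposition \ref{sqrt} gives $d(zj,j)\le C\sqrt j$. By (a), and convexity between the offsets $0$ and $\pm\eps j$,
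\begin{equation}\label{tent}
\rho|t|\le d(zj+t,j)\le(\rho+o(1))|t|+C\sqrt j .
\end{equation}
The lower bound always holds, and the upper bound holds as $j\to\infty$ and $t/j\to0$.

Suppose that $H_{P',Q}$ is not affine on $[\beta_-,\beta_+]$. Then there is an interval $[t_1-2\lambda,t_1]$, with $\lambda>0$, on which the concave function $\Gamma(t)=\gamma_{P',Q}(1,t)$ has slopes in some $[\beta',\beta'']\subset(\beta_-,\beta_+)$. Choose $t_2\ge t_1$ such that $\Gamma$ is constant from $t_2-\lambda$ on. Let $p\to\infty$. By (b), a typical word $u$ of length $p$ and law $P'$ satisfies
\[
EM(u,Y_{(0,tp]})=p\Gamma(t)+o(p)\ \ (t\le t_2),\qquad\max_yM(u,y)=p\Gamma(t_2)+o(p).
\]
Fix such a word $u$ and a small $\eps$. Call the row $j$ \emph{bad} if, for some $0\le i\le i'\le t_2p$,
\[
|M(u,Y_{(j,j+i]})-p\Gamma(i/p)|>\eps p\quad\text{or}\quad\bar d\big(z(i'-i),Y_{(j+i,j+i']}\big)>\eps p .
\]
By (b), this has probability at most $e^{-c_1p}$ for some $c_1=c_1(\eps)\in(0,1)$.

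Let $w$ be a multiple of $p$ with $\max(e^p,p^3/P(u))\le w\le e^{Cp}$. Put $n=w^3$, and choose $n'$ so that $(n,n')$ has offset $-w^2+O(1)$. Consider the optimal path for $X_{(0,n]}$ and $Y_{(0,n']}$. Divide $X$ into blocks of length $p$, and call a block equal to $u$ an \emph{occurrence}. Statements about a \emph{typical} occurrence concern a uniformly chosen block conditioned to equal $u$, and hold with probability $1-o(1)$.

\emph{Step 1: the path enters a typical occurrence on a row that is not bad.} Put $\nu=p^3/w\le P(u)$. Start with independent blocks of law $(P^{\otimes p}-\nu1_{\{u\}})/(1-\nu)$. Mark each block with probability $\nu$, and overwrite the marked blocks by $u$. This produces $X$. A second, independent marking produces an i.i.d.\ word $X'$, which is independent of the first marks.

Divide the columns into $w^2$ windows of length $w$. With probability $1-e^{-cp^2}$, every window has at most $2p^2$ marks of each kind. For each of the $e^{O(p)}$ i.i.d.\ words used below, the same probability bound applies to the event that
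\begin{equation}\label{unif}
|W(x,y)+d(|x|,|y|)|\le p\sqrt{|x|}\quad\text{for all its factors $x$ and all factors $y$ of }Y_{(0,n']} .
\end{equation}
Indeed, this is trivial for $|x|\le cp^2$. For longer $x$ it follows from (b), since $M(x,y)$ stops changing once $|y|\ge C|x|$, except with probability $e^{-c|x|}$. We work on these events.

Given a window with an entrance row and an exit row, let $Z$ be the optimal weight between them for the word $X'$. Call a path within $Cp^3$ of $Z$ \emph{near-optimal}. Let $\mathcal A_i$ be the set of rows in which near-optimal paths visit column $i$. Take the entrance and exit rows from our optimal path for $X$. That path is then near-optimal in every window, and the average of $Z$ over the windows is at least $-Cp^3$. By (\ref{unif}), $Z\le p\sqrt w$. So $Z\ge-w^{0.55}$ in all but a fraction $o(1)$ of the windows. In those windows every $\mathcal A_i$ has diameter $O(w^{0.55})$, by (\ref{tent}).

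Let $k\in[p^5,w^{0.6}]$ be a power of $2$, and put $T=k^{3/2}$. The errors $p\sqrt T$ and $p^3$ are $o(k)$. Let $\Delta_\pm$ be the change in $Z$ when the slab of columns $(i,i+T]$ is replaced by a fresh word of length $T\pm k$. We ignore the last $T$ columns of each window. Making this change at the same position in all windows produces an i.i.d.\ word, and changes the total offset by $\pm kw^2$. By (\ref{tent}) and (\ref{unif}), the average of $\Delta_\pm$ is at most $-\rho k+o(k)$.

On the other hand, let $t$ be the offset across the slab of the path that attains $Z$. Keeping its entrance and exit gives $\Delta_\pm\ge-\rho k-o(k)-C|t|$. The average of $|t|$ over windows and columns is $o(k)$, because each slab has weight at most $-\rho|t|+o(k)$. Consequently, uniformly in $k$, all but a fraction $o(1)$ of the columns satisfy
\begin{equation}\label{test}
\max(\Delta_+,\Delta_-)\le-\rho k+o(k).
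\end{equation}

At such a column, consider any near-optimal path, with offset $t$ across the slab. Change the length of the slab in the direction opposite to $t$. By (c) and (\ref{tent}),
\[
\max(\Delta_+,\Delta_-)\ge-\rho k+2\rho\min(|t|,k)-o(k),
\]
so $t=o(k)$. Next suppose that $j_1,j_2\in\mathcal A_i$ and $z(j_2-j_1)\in(k/2,k]$. Through the longer slab, join the beginning of the path through $j_1$ to the end of the path through $j_2$. Through the shorter slab, join the other two parts. Both new offsets have size at most $k/2+o(k)$. Hence $\Delta_++\Delta_-\ge-\rho k-o(k)$, contrary to (\ref{test}). So no such pair exists.

If no such pair exists, the largest number of points of $z\mathcal A_i$ in an interval of length $k$ equals that in an interval of length $k/2$. In general it is at most twice as large. There are $O(p)$ dyadic scales, and only $O(\ln p)$ of them are below $p^5$. Hence $|\mathcal A_i|\le e^{o(p)}$ for all but a fraction $o(1)$ of the columns.

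Now take $k$ of order $e^{c_1p/4}$, and such a column that also satisfies (\ref{test}). A near-optimal path has weight at least $-Ck$ across the slab. By (\ref{tent}) and (\ref{unif}), it stays within $Ck$ of the line of offset zero through its entrance. So all these paths lie in $e^{o(p)}$ tubes of width $Ck$.

With probability $1-o(1)$, every interval of $CT$ rows contains at most $C_\eps p$ bad rows. This is because rows more than $t_2p$ apart are bad independently, $Te^{-c_1p}\le e^{-c_1p/2}$, and $n=e^{O(p)}$. A row meets a tube in at most $Ck$ columns. So $\mathcal A_{i'}$ contains a bad row for only $e^{o(p)}k=o(T/p)$ columns $i'$ of the slab. Call a block \emph{exceptional} if this happens at its first column. Averaging over $i$, a fraction $o(1)$ of the blocks are exceptional.

For fixed entrance and exit rows, the exceptional blocks depend only on $X'$ and $Y$, so they are independent of the first marks. If there are $b$ of them in a window, then at most $2\nu b+p^{3/2}$ are marked, except with probability $e^{-cp^{3/2}}$. A union bound covers all $e^{O(p)}$ choices of window, entrance and exit. Hence only a fraction $o(1)$ of the first marks are exceptional. Given $X$ and $Y$, all occurrences are marked with the same probability. This completes Step 1.

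\emph{Step 2: the path uses at least $(t_1-\lambda)p$ rows at a typical occurrence.} Choose a block uniformly. Let $Z(u)$ be the total weight when it is replaced by $u$. Let $Z_k$ be the total weight when it is replaced by a fresh word of length $k=O(p)$.

Cut the optimal path for $Z_k$ into slabs of $T=p\lceil\sqrt p\rceil$ columns. There are at most $e^{C(n/T)\ln T}$ sequences of cut rows. Consider any function of the letters in the rectangle of a slab that has bounded differences. By (b), it differs from its mean for the given cut rows by $O(\sqrt{T\ln T})=o(p)$, on average along the path. Since $EZ_k\ge-Cw^2$, (\ref{tent}) shows that the weight and offset of a slab are $o(p)$ on average. Averaging over the $T/p$ tilings, all this holds in $L^1$ for the slab that starts at our block.

Deleting the first $k$ letters of this slab gives $Z_0\ge Z_k-\rho k-o(p)$, with the error in $L^1$. The total offset is close to $-w^2$, and $w^2\gg\sqrt n$. So (c) and (\ref{tent}) give $E(Z_k-Z_0)\ge\rho k-o(p)$. Therefore $Z_k=Z_0+\rho k+o(p)$ in $L^1$. For $k=zt_1p$, replace those letters by $u$ instead, and align $u$ with the first $t_1p$ rows. This gives, in probability,
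\[
Z(u)\ge Z_0+p\big(\Gamma(t_1)-\alpha-\beta_-t_1\big)-o(p).
\]
Suppose that the path for $Z(u)$ enters on a row that is not bad, and uses $tp$ rows with $t\le t_1-\lambda$. Replace $u$ by a fresh word whose length is the multiple of $\lfloor\eps p\rfloor$ nearest to $ztp$. Only boundedly many lengths occur. So, except with probability $o(1)$,
\[
Z(u)\le Z_0+p\big(\Gamma(t)-\alpha-\beta_-t\big)+C\eps p .
\]
But $\Gamma(t_1)-\Gamma(t)-\beta_-(t_1-t)\ge(\beta'-\beta_-)\lambda$. For small $\eps$ the two bounds are incompatible, which completes Step 2.

\emph{Step 3: the contradiction.} After every occurrence, insert a fresh word of length $z\lambda p$. The insertions take place at stopping times, so the result is an initial segment of an i.i.d.\ sequence independent of $Y$. The mean number of occurrences is $nP(u)/p$, and $nP(u)\ge p^3w^2$. By (\ref{tent}) and (b), applied to all possible lengths, the new mean weight is at most
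\[
-(\rho z\lambda-o(1))\,nP(u)=\big((\beta-\beta_+)\lambda+o(1)\big)\,nP(u).
\]
At a typical occurrence the old path uses $tp$ rows, with $t\ge t_1-\lambda$. Put $t^*=\min(t,t_2)$. Align $u$ with the first $(t^*-\lambda)p$ of these rows, and the inserted word with the next $\lambda p$. The entrance row is not bad, so the weight changes in conditional mean by at least $((\beta-\beta'')\lambda-C\eps)p$. Every other occurrence loses at most $Cp$. So the new mean weight is at least
\[
\big((\beta-\beta'')\lambda-C\eps-o(1)\big)\,nP(u).
\]
Since $\beta''<\beta_+$, this is a contradiction for small $\eps$.
\end{proof}

\subsection{Classification of the corners}
\begin{lemma}\label{class}
Let both words have the letter law $P_0$, and suppose that $\gamma$ has a corner on the diagonal. Then the scheme is rigid, or $\sigma(a,b)=f(a)+f(b)$ for all $a,b$.
\end{lemma}
\begin{proof}
By Proposition \ref{pers}, the corner intervals of $H_{P,Q}$ form a countable family $\mathcal J(Q)$ that depends only on $Q$. The map $H_{P,Q}$ sends $\mathcal J(Q)$ onto $\mathcal J(P)$. By coupling, $\gamma_{P,Q}$ is continuous in $(P,Q)$, and so is $H_{P,Q}$ for laws of full support.

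Let $I_0$ be the interval of the diagonal corner, so that $H_{P_0,P_0}(I_0)=I_0$. Put $I(P)=H_{P,P_0}(I_0)$. For fixed $Q$, the interval $H_{Q,P}(I(P))$ depends continuously on $P$ and belongs to the countable set $\mathcal J(Q)$. So it is constant, and taking $P=P_0$ shows that it equals $I(Q)$. Writing $I(P)=[F(P)-r(P),F(P)+r(P)]$, we conclude that
\[
\big(F(P)+t\,r(P),\ F(Q)-t\,r(Q)\big),\qquad|t|\le1,
\]
are price pairs for $\gamma_{P,Q}$.

For each letter $a$, let $P$ tend to the point mass at $a$ along a sequence on which $F(P)$ and $r(P)$ converge, to $F(a)\ge r(a)\ge0$ say. Limits of price pairs are price pairs. For two constant words, $\gamma(k,j)=\sigma(a,b)\min(k,j)$. Hence
\begin{equation}\label{const}
F(a)+t\,r(a)+F(b)-t\,r(b)\ge\sigma(a,b),\qquad|t|\le1,
\end{equation}
with equality whenever both prices are positive.

Suppose that $r(b)=0$. Then $(\alpha,F(b))$ is a price pair for $P_0$ against the constant word $b$, for every $\alpha\in I_0$. A positive second price determines the first, so $F(b)=0$. Since $\sigma\not\equiv0$, (\ref{const}) shows that the set $\B'=\{a:r(a)>0\}$ is nonempty.

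For $a,b\in\B'$, equality holds in (\ref{const}) for $|t|<1$, so $\sigma(a,b)=F(a)+F(b)$. For $a,b\notin\B'$ we get $\sigma(a,b)=0$. Thus $F=f$ and $\B'=\B$. For $a\in\B$ and $b\notin\B$, taking $t=-1$ gives $f(a)-\sigma(a,b)\ge r(a)>0$. So the scheme is rigid unless $\B=\A$.
\end{proof}

\paragraph{The proof of Theorem \ref{thm}.}
Suppose first that the scheme is not rigid. If $\gamma$ has no corner on the diagonal, then $c_*=0$ by Proposition \ref{smooth}. Otherwise Lemma \ref{class} gives $\sigma(a,b)=f(a)+f(b)$ for all $a,b$. The alignment without gaps is then optimal, and $l_n=l$.

Now let the scheme be rigid. Let $N$ and $N'$ count the letters of $X_{(0,n]}$ and $Y_{(0,n]}$ that belong to $\B$. In any alignment, at least $|N-N'|$ of these letters are not matched with a letter of $\B$. Each of them loses at least $\varrho$, so
\begin{equation}\label{exact}
M(X_{(0,n]},Y_{(0,n]})\le\sum_{i=1}^n\big(f(X_i)+f(Y_i)\big)-\varrho|N-N'| .
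\end{equation}

Equality holds except with probability $e^{-cn}$. To see this, let $(a_0,b_0)$ attain the minimum that defines $\varrho$, and say $N\ge N'$. At each step look at the next letter of $X$ in $\B$ and at the next letter of $Y$. If they are $a_0$ and $b_0$, and fewer than $N-N'$ such matches have been made, match them. Otherwise match that letter of $X$ with the next letter of $Y$ in $\B$. Without the quota, these special matches occur independently with a fixed positive probability at each step. So at least $cn$ of them are available, while $|N-N'|\le cn$, except with exponentially small probability. The procedure then attains (\ref{exact}).

It follows that $l=\delta+2Ef(X_1)$ and, by the central limit theorem,
\[
n(l-l_n)=\varrho\,E|N-N'|+o(1)=\big(2\varrho\sqrt{q(1-q)/\pi}+o(1)\big)\sqrt n .
\]
Finally, $A\ge\sigma(a_0,a_0)-\sigma(a_0,b_0)=f(a_0)+\varrho\ge2\varrho$ and $q(1-q)\le\frac14$. Hence $c_*\le A/(2\sqrt\pi)$. For fair binary letters with $S(a,b)=ab$ and $\delta=0$, we have $A=1$ and $\varrho=q=\frac12$, so equality holds. \qed

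\end{document}
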